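\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
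\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Resolutions by prescribed permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which tensor-closed classes of $p$-permutation modules provide
finite resolutions of all modular representations of a finite group, up to
direct summands. For these classes, the only obstruction to resolving a given
module itself lies in the Grothendieck group.
\end{abstract}

\maketitle

Fix a finite group $G$ and a field $\kk$ of characteristic $p>0$. All modules
are finite-dimensional. Given a class $\cX$ of $\kk G$-modules, an
\emph{$\cX$-resolution} of a module $M$ is a finite exact sequence
\begin{equation}\label{eq:resol}
0\to X_n\to\cdots\to X_1\to X_0\to M\to 0
\end{equation}
with all $X_i$ in~$\cX$. Balmer and Benson~\cite{BB} proved that if $\cX$
consists of all permutation modules, then every module is a direct summand of
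one that has an $\cX$-resolution. Balmer and Gallauer~\cite{BG} removed the
complement when $\cX$ consists of all \emph{$p$-permutation modules}, the
summands of permutation modules. We ask which of these modules are really
needed.

By a \emph{tensor class} we mean a class $\cX$ of $p$-permutation modules that
contains~$0$ and is closed under isomorphism, $\oplus$ and~$\otimes$. It need
not contain $\kk$, nor be closed under summands or duals. One example is the
class of permutation modules with stabilisers in a given set of subgroups
closed under conjugation and intersection. Another is the class of sums of
positive tensor powers of one $p$-permutation module. We write $\Gamma(\cX)$
for the subgroup of the Grothendieck group $\mathrm{G}_0(\kk G)$ generated
by~$\cX$, and $X(Q)=X^Q/\sum_{D<Q}\Tr_D^Q(X^D)$ for the Brauer quotient of $X$
at a $p$-subgroup~$Q$.

\begin{Thm}\label{thm:main}
For a tensor class $\cX$ of $\kk G$-modules, the following are equivalent.
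\begin{enumerate}[\rm(i)]
\item Every $\kk G$-module is a direct summand of a module that has an
$\cX$-resolution.
\item Every elementary abelian $p$-subgroup $E\le G$, including $E=1$,
satisfies:
\begin{itemize}
\item[\rm(A)] Some $X\in\cX$ has $X(E)\neq0$, and the elements of $C_G(E)$ that
act trivially on $X(E)$ for all $X\in\cX$ form a $p$-group.
\item[\rm(B)] Each nontrivial element of $E$ lies outside some subgroup $H<E$
of index~$p$ such that $\kk(E/H)$ is a summand of $\Res^G_EX$ for some
$X\in\cX$.
\end{itemize}
\end{enumerate}
When these hold, a module $M$ has an $\cX$-resolution if and only if
$[M]\in\Gamma(\cX)$, and the length $n$ in~\eqref{eq:resol} can then be bounded
independently of~$M$.
\end{Thm}

For a $p$-group we have $\mathrm{G}_0(\kk G)\cong\mathbb{Z}$ via dimension, and
(A) holds as soon as $\kk\in\cX$. So the theorem specialises as follows.

\begin{Cor}
Let $G$ be a $p$-group and $\cH$ a set of subgroups closed under conjugation
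and intersection. Every $\kk G$-module has a finite resolution by permutation
modules with stabilisers in~$\cH$ if and only if $G\in\cH$ and each elementary
abelian subgroup of $G$ acts faithfully on the union of its orbits of
length~$p$ in $\coprod_{H\in\cH}G/H$. In particular, every module has a finite
resolution by sums of copies of $\kk$ and of the modules $\kk(G/E)$, where $E$
runs over the elementary abelian subgroups that are not maximal among such.
\end{Cor}

The theorem of~\cite{BB} is statement (i) for the class of all permutation
modules. The resolution theorem of~\cite{BG} is the case of all $p$-permutation
modules, where $\Gamma(\cX)=\mathrm{G}_0(\kk G)$ by the Brauer induction
argument given there. The closest earlier result on smaller classes is
negative. Benson and Carlson~\cite{BC} showed that a bounded exact complex of
permutation modules over an elementary abelian group is contractible if no
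stabiliser has index $p$ in another. They deduced the same for complexes of
sums of one-dimensional and projective modules over any group of $p$-rank at
least two. Condition (B) says exactly how many inclusions of index $p$ a tensor
class needs. Condition (A) is related to the nucleus of
Benson--Carlson--Robinson~\cite{BCR,Be95}. For the class of all permutation
modules, the best bound on the length was computed for $C_p$ by
Walsh~\cite{Wa} and for $C_2\times C_2$ by Harman~\cite{Ha}; we do not try to
optimise it. We have no criterion for classes that are not closed
under~$\otimes$, and Remark~\ref{rem:non-tensor} shows that the natural
candidate is false.

From~\cite{BB} we take the idea of good resolutions and the tensor product of
periodic complexes, and from~\cite{BG} the use of tensor induction and of
Thomason's theorem on dense subcategories. The difficulty here is that $\cX$
need not contain the modules $\kk(G/E)$, so resolutions cannot be induced from
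elementary abelian subgroups. Proposition~\ref{prop:key} replaces induction by
removing Quillen's strata one at a time.

\medbreak

Complexes are bounded and graded homologically, and $\Der(G)$ is the bounded
derived category of $\kk G$-modules. A \emph{family} is a set of $p$-subgroups
closed under conjugation and passage to subgroups. For a set $\cF$ of
$p$-subgroups, a module is \emph{$\cF$-projective} if it is a summand of a sum
of modules induced from members of~$\cF$. We write $\gen{\cF}\subseteq\Der(G)$
for the thick subcategory generated by the $\kk(G/D)$ with $D\in\cF$. Modules
over a $p$-group are filtered by trivial ones, so $\gen{\cF}$ contains all
$\cF$-projective modules and is a tensor ideal.

For $E$ elementary abelian, let $\bar\Der(E)$ be the Verdier quotient of
$\Der(E)$ by the ideal $\gen{H\mid H<E}$ of the proper subgroups. Restriction
from any overgroup of $E$ gives a tensor-exact functor $\rho_E$ to
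$\bar\Der(E)$. Let $\sigma_E\in H^*(E,\kk)$ be the product of the Bocksteins
$\beta(\lambda)$ of all nonzero $\lambda\colon E\to\FF_p$. The cone of
$\beta(\lambda)$ is a two-term complex of copies of $\kk(E/\ker\lambda)$, so
$\beta(\lambda)$ and $\sigma_E$ are invertible in $\bar\Der(E)$. Also
$\rho_E(\kk)\ne0$, since $\sigma_E$ vanishes on proper subgroups but is not
nilpotent.

\begin{Rem}\label{rem:facts}
We use the following known results.
\begin{enumerate}[\rm(a)]
\item (Carlson~\cite{Ca}.) The module $\kk$ is a summand of a module filtered
by modules induced from elementary abelian $p$-subgroups. Hence the $\kk(G/E)$
generate $\Der(G)$ as a thick subcategory, and for a family $\cF$ the ideal
$\gen{\cF}$ only depends on the elementary abelian members of~$\cF$.
\item (Quillen; see \cite[\S5.6]{Be91}.) For $1\ne E\le G$ elementary abelian,
some homogeneous class $\theta_E\in H^*(G,\kk)$ restricts to a positive power
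of $\sigma_E$ on~$E$, and to zero on every elementary abelian $p$-subgroup
containing no conjugate of~$E$. Up to a scalar, it is a component of the Evens
norm of $1+\sigma_E$.
\item (Brou\'e~\cite{Br}.) Let $X$ be a $p$-permutation module and $Q$ a
$p$-subgroup. The fixed elements of a $Q$-stable basis of $X$ give a basis of
$X(Q)$, and $X\mapsto X(Q)$ commutes with~$\otimes$. The projection
$\Br\colon X^Q\to X(Q)$ satisfies $\Br\Tr_Q^G=\Tr_1^{N_G(Q)/Q}\Br$. If $X$ is
indecomposable with vertex~$Q$, then $X$ is a summand of $\kk(G/Q)$, the module
$X(Q)$ is projective over $N_G(Q)/Q$, and $X(D)\ne0$ exactly when $D$ is
subconjugate to~$Q$.
\item (Steinberg~\cite{St}.) If a finite group acts faithfully on a module
$W\ne0$, then its group algebra acts faithfully on
$\bigoplus_{n\ge0}W^{\otimes n}$. Hence the regular module is a summand of a
finite sum of tensor powers of~$W$. Tensoring with $W$, we may take these
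powers to be positive.
\item (Thomason~\cite{Th}.) Let $\cG\subseteq\Der(G)$ be a strictly full
triangulated subcategory such that every object is a summand of an object
of~$\cG$. Then $\cG$ consists of all objects whose class lies in the subgroup
of $\mathrm{G}_0(\kk G)$ generated by~$\cG$.
\end{enumerate}
\end{Rem}

We also need a standard nilpotence argument.

\begin{Lem}\label{lem:nil}
Let $E$ be elementary abelian, let $\cF$ be a family containing the proper
subgroups of~$E$, and let $A\in\gen{\cF,E}$. The following hold in
$\Der(G)/\gen{\cF}$.
\begin{enumerate}[\rm(a)]
\item If $\chi\colon B\to B[d]$ in $\Der(G)$ has $\rho_E(\chi)=0$, then
$\chi\otimes A$ is nilpotent.
\item If $\xi\colon\kk\to J$ in $\Der(G)$ has $\rho_E(\xi)=0$, then
$\xi^{\otimes c}\otimes A=0$ for $c\gg0$.
\item If $\rho_E(A)=0$, then $A=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\rho_E(f)=0$, then $f\otimes\kk(G/E)\cong\Ind_E^G\Res^G_Ef$ factors through
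an object of $\gen{\cF}$. So (a) and (b) hold for $A=\kk(G/E)$ and for
$A\in\gen{\cF}$. The objects $A$ for which they hold form a thick subcategory,
as the exponents add along triangles. For (c), apply (a) to the identity of $A$
to get $A\otimes A=0$, and use that $A$ is a summand of
$A\otimes A^*\otimes A$.
\end{proof}

The necessity of (A) and (B) does not involve tensor products.

\begin{Prop}\label{prop:nec}
Let $\cX$ be any class of $p$-permutation modules satisfying~{\rm(i)}, and let
$E\le G$ be elementary abelian. Then every $L\le E$ has a complement $H$ in~$E$
such that $\kk(E/H)$ is a summand of $\Res^G_EX$ for some $X\in\cX$. Moreover,
{\rm(A)} and~{\rm(B)} hold.
\end{Prop}

\begin{proof}
Property (i) passes to the restriction of $\cX$ to any subgroup, because a
module $M$ over the subgroup is a summand of $\Res\Ind M$. Let
$\Omega\subset\kk E$ be the augmentation ideal, and resolve some
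$\Omega\oplus M'$ by restrictions $X_i$ of members of~$\cX$. Projecting to
$\Omega$ gives a complex
\[
P=(0\to X_n\to\cdots\to X_0\to\kk E\to0),
\]
with $\kk E$ in degree zero, which is isomorphic to $\kk\oplus M'[1]$ in
$\Der(E)$. The augmentation $P\to\kk$ is a split epimorphism there. Let
$\nu=\sum_{g\in L}g$. The kernel of $\nu$ on $\kk E$ lies in~$\Omega$, so the
augmentation factors through the surjective chain map $P\to\nu P$. Thus
$\rho_E(\nu P)\ne0$. Now $\nu\cdot\kk(E/H)$ is isomorphic to $\kk(E/HL)$ if
$H\cap L=1$, and is zero otherwise. Hence some summand $\kk(E/H)$ of a term of
$P$ has $H\cap L=1$ and $HL=E$. If this summand is $\kk E$, it also occurs in
the restriction of a member of~$\cX$, because by (i) it is a quotient of one.

Taking $L$ of order $p$ gives (B), and $L=1$ gives the first half of~(A).
Suppose that a $p'$-element $g\in C_G(E)$ of order $q>1$ acts trivially on all
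$X(E)$. Let $e=1-\frac1q\sum_{i=1}^{q}g^i$, a central idempotent for
$E\times\gen{g}$. Each $eX$ is a permutation $\kk E$-module with $(eX)(E)=0$,
so $\rho_E(eX)=0$. By (i), $\rho_E(eM)=0$ for every module $M$ over
$E\times\gen{g}$. This fails for $M=\kk\gen{g}$ with trivial $E$-action.
\end{proof}

\begin{Rem}\label{rem:non-tensor}
The resolutions over $(C_p)^r$ in~\cite{BB} use the $2^r$ coordinate subgroups.
By Proposition~\ref{prop:nec}, none of these can be dropped from the list.

Without closure under $\otimes$, even the existence of all complements does not
imply~(i). Let $\kk$ be algebraically closed of characteristic~$2$ and let
$E=\FF_4^2$. Let $\cH$ consist of the five $\FF_4$-lines and all subgroups of
order other than~$4$. A subgroup of order $4$ meets at most three of the lines
nontrivially, so every subgroup has a complement in~$\cH$. In
$V=\Omega/\Omega^2=\kk\otimes_{\FF_2}E$, let $W$ be one of the two eigenspaces
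of a generator of $\FF_4^\times$. This plane meets the $\kk$-span of each
$\FF_4$-line nontrivially and contains no nonzero element of~$E$. Let
$\mathfrak a\subset\kk E$ be the ideal generated by lifts of a basis of~$W$,
and put
\[
\Phi(M)=M\Big/\Big(\mathfrak aM+\sum_{H\in\cH,\ |H|\ge4}M^H\Big).
\]
This functor kills $\kk(E/H)$ for $H\in\cH$ of order at least~$4$. For
$|K|\le2$, the quotient of $\kk(E/K)$ by $\mathfrak a$ is an exterior algebra
on $V_K=V/(W+\kk\otimes K)$. For $H$ as in the sum, $\kk(E/K)^H$ is generated
by $\prod(h_i-1)$, where the $h_i$ form a basis of $HK/K$. There are at least
$\dim V_K$ factors and they are linearly dependent in $V_K$, so the product
vanishes modulo~$\mathfrak a$. Thus $\Phi(\kk(E/K))$ is this exterior algebra.
It is free over $\kk[z]/(z^2)$ if $z\in\Omega$ is chosen with nonzero image in
every~$V_K$. If (i) held for the permutation modules with stabilisers in~$\cH$,
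the split epimorphism $P\to\kk$ above would factor through $\Phi(P)$. Then
$\kk$ would be a perfect complex over $\kk[z]/(z^2)$, which it is not.
\end{Rem}

We turn to sufficiency. From now on $\cX$ is a tensor class and $\cX^\natural$
is the class of summands of its members. The next notion adapts the good
resolutions of~\cite{BB,BG}.

\begin{Def}
A complex is \emph{$m$-projective} if its terms in degrees $\le m$ are
projective. An \emph{$\cX$-complex} is a complex with terms in $\cX^\natural$
whose Euler characteristic, taken in the split Grothendieck group
of~$\cX^\natural$, lies in the subgroup generated by~$\cX$. An object of
$\Der(G)$ is \emph{good} if for every $m$ it is isomorphic to an $m$-projective
$\cX$-complex. We write $\cG$ for the subcategory of good objects and
$\cG^\natural$ for that of their summands.
\end{Def}

\begin{Rem}\label{rem:cone}
If $P$ is $m$-projective and $A$ vanishes above degree~$m$, then every morphism
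$P\to A$ in $\Der(G)$ is given by a chain map. Indeed, $P$ has a (possibly
infinite) projective resolution that agrees with it in degrees $\le m$, and a
chain map from this resolution to $A$ factors through~$P$. Dually, every
morphism $A\to Z$ is given by a chain map if $A$ vanishes below degree $m$ and
$Z$ is injective in degrees $\ge m$.

It follows that the cone of a morphism from a good object to an $m$-projective
$\cX$-complex is isomorphic to an $m$-projective $\cX$-complex: represent the
source by an $m'$-projective $\cX$-complex with $m'\gg m$ and take the mapping
cone. So $\cG$ is triangulated and $\cG^\natural$ is thick. If
$B\in\cG^\natural$ then $B\oplus B[1]\in\cG$, as it is the cone of an
idempotent endomorphism of a good object.
\end{Rem}

\begin{Prop}\label{prop:dense}
If $\cG^\natural=\Der(G)$, then the modules with class in $\Gamma(\cX)$ have
$\cX$-resolutions of uniformly bounded length.
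\end{Prop}

\begin{proof}
Let $X\in\cX$ and let $n$ be odd. By Remark~\ref{rem:facts}(e),
$X\oplus X[n]$ is good, so it is isomorphic to an $n$-projective
$\cX$-complex~$P$. The projection $P\to X[n]$ is a chain map, and its shifted
cone is an $(n-2)$-projective $\cX$-complex isomorphic to~$X$. So $X$ is good.
By Remark~\ref{rem:facts}(e) again, so is every object with class
in~$\Gamma(\cX)$.

Call a class of objects \emph{uniform} if for every $m$ there is an $\ell$ such
that each member is isomorphic to an $m$-projective $\cX$-complex vanishing
above degree~$\ell$. A finite set of good objects is uniform. Uniformity is
preserved by a fixed shift and by forming all finite sums of members. By
Remark~\ref{rem:cone}, the cones of all morphisms from one uniform class to
another form a uniform class. Let $\bar M$ be the sum of the radical layers
of~$M$. Then $M\oplus\bar M[1]$ is an iterated extension of at most $|G|$
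objects $S\oplus S[1]$ with $S$ semisimple, so the $M\oplus\bar M[1]$ form a
uniform class. The isomorphism classes of semisimple modules with class in
$\Gamma(\cX)$ form a finitely generated monoid, by Dickson's lemma, so these
modules form a uniform class too. As $M=\cone(\bar M[1]\to M\oplus\bar M[1])$,
the class of all modules $M$ with $[M]\in\Gamma(\cX)$ is uniform.

Such an $M$ is thus isomorphic to a $0$-projective $\cX$-complex $P$ vanishing
above a fixed degree $\ell\ge1$. After splitting off a contractible complex of
projectives, $P$ vanishes in negative degrees. For $i=\ell,\ldots,1$ in turn,
add a complex $Y\xrightarrow{=}Y$ in degrees $i$ and $i-1$, where
$P_i\oplus Y\in\cX$. Now $P_i\in\cX$ for $i\ge1$. By Krull--Schmidt and the
condition on the Euler characteristic, $P_0\oplus X\in\cX$ for some $X\in\cX$.
Adding $X\xrightarrow{=}X$ in degrees $1$ and $0$ gives an $\cX$-resolution
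of~$M$.
\end{proof}

It remains to show that (ii) implies $\cG^\natural=\Der(G)$. The main step is
to move a module into high degrees, at the cost of $\cF$-projective terms.

\begin{Prop}\label{prop:key}
Let $\cF\subseteq\cE$ be nonempty families. Assume that for every elementary
abelian $E\in\cE\smallsetminus\cF$, the subgroups of index $p$ in $E$ that
belong to $\cF$ have trivial intersection in~$E$. Fix a module~$X$, and call a
complex \emph{admissible} if each term is a direct sum of copies of $X$ and an
$\cF$-projective module. Then for every admissible $A\in\gen{\cE}$ and
every~$m$, there are an admissible $m$-projective complex $P$ and a chain map
$P\to A$ with cone in~$\gen{\cF}$.
\end{Prop}

\begin{proof}
By Remark~\ref{rem:facts}(a) we may assume that all members of
$\cE\smallsetminus\cF$ are elementary abelian. We induct on their number,
taking $P=0$ if there are none. Let $E$ be a maximal one, and let $\cE'$ be the
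family obtained from $\cE$ by deleting the conjugates of~$E$. It suffices to
find an admissible $m$-projective complex $\tilde A$ and a chain map
$f\colon\tilde A\to A$ whose cone $A_1$ lies in $\gen{\cE'}$. Indeed, $A_1$ is
admissible, so induction gives $P'\to A_1$ with cone $A_2\in\gen{\cF}$. As $A$
is a degreewise split subcomplex of~$A_2$, the latter is the cone of a chain
map $P=(A_2/A)[-1]\to A$, and $P$ has the same terms as $\tilde A\oplus P'$.

Let $N=N_G(E)$. We first construct two complexes $Z$ and $T$ over~$N$, writing
$A$ also for its restriction. Let $\cN$ be the family of $p$-subgroups of $N$
that do not contain~$E$. By the Mackey formula and the maximality of~$E$, we
have $A\in\gen{\cN,E}$ in $\Der(N)$. The map
$\xi\colon\kk\to J=\cone(\kk(N/E)\to\kk)$ vanishes on~$E$. By
Lemma~\ref{lem:nil}(b), some $\xi^{\otimes c}\otimes A$ factors through an
object of~$\gen{\cN}$. The class $\theta_E\in H^*(N,\kk)$ acts nilpotently on
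that object, by Remark~\ref{rem:facts}(a,b). Hence some power
$\theta\colon A[-d]\to A$ of $\theta_E$ lifts to the fibre $F\otimes A$ of
$\xi^{\otimes c}\otimes A$. Here $F=(J^{\otimes c}/\kk)[-1]$ is a complex of
sums of copies of $\kk(N/E)$. Put $Z=F\otimes A\otimes R$, where $R$ is a
canonical truncation of an injective resolution of~$\kk$. If $R$ is long
enough, the lift is given by a chain map to~$Z$ (Remark~\ref{rem:cone}). So the
terms of $Z$ are induced from~$E$, and we have
\[
A[-d]\xrightarrow{\ s\ }Z\xrightarrow{\ t\ }A,\qquad ts=\theta,
\]
where $s$ is a chain map and $t$ is a morphism in $\Der(N)$.

Let $r$ be the rank of~$E$. Choose $H_1,\ldots,H_r\in\cF$ of index $p$ in $E$
with trivial intersection. For an even integer $l>0$, consider the periodic
resolutions of $\kk$
\[
S(H_i)=\big(0\to\kk\to\kk(E/H_i)\to\cdots\to\kk(E/H_i)\to0\big)
\]
in degrees $l,\ldots,0$. Let $T$ be the complex obtained from
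$S(H_1)\otimes\cdots\otimes S(H_r)$ by tensor induction from $E$ to~$N$; see
\cite[\S4.1]{Be91}. It comes with a quasi-isomorphism $b\colon T\to\kk$. Its
top term sits in degree $n=lr[N:E]$ and is the trivial module, since no signs
arise when $l$ is even. Let $a\colon T\to\kk[n]$ be the projection and $T'$ its
kernel. Over $E$, the complex $T$ is the tensor product of the
$S(gH_ig^{-1})$ for $gE\in N/E$ and $1\le i\le r$. So $\Res^N_ET$ is free in
degrees $<l$, and the terms of $\Res^N_ET'$ are sums of modules induced from
members of~$\cF$. In particular, $\rho_E(a)$ is invertible.

Write $\Ind=\Ind_N^G$. Let $\hat s\colon A[-d]\to\Ind Z$ and
$\hat t\colon\Ind Z\to A$ be adjoint to $s$ and~$t$. Define $\tilde A$ as the
pullback of the chain maps
\[
A[n-d]\xrightarrow{\ \hat s[n]\ }\Ind Z[n]
\xleftarrow{\ \Ind(Z\otimes a)\ }\Ind(Z\otimes T).
\]
It is a degreewise split extension of $A[n-d]$ by $\Ind(Z\otimes T')$. Since
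the terms of $Z$ are induced from~$E$, those of $\Ind(Z\otimes T')$ are
$\cF$-projective. Hence $\tilde A$ is admissible and lies in $\gen{\cE}$. For
the same reason, as $Z$ and $d$ do not depend on~$l$, the complex $\tilde A$ is
$m'$-projective for any given $m'$ once $l$ is large. Take $m'\ge m$ such that
$A$ vanishes above~$m'$. By Remark~\ref{rem:cone}, the composite
\[
\tilde A\longrightarrow\Ind(Z\otimes T)\xrightarrow{\ \Ind(Z\otimes b)\ }
\Ind Z\xrightarrow{\ \hat t\ }A
\]
in $\Der(G)$ is given by a chain map~$f$.

If the terms of a complex $Z'$ over $N$ are induced from~$E$, then
$\rho_E(\Ind Z')\cong\rho_E(Z')$ naturally: the other Mackey summands have
terms built from modules induced from the proper subgroups $E\cap gEg^{-1}$,
$g\notin N$. This identifies $\rho_E(\hat s)$ with $\rho_E(s)$ and
$\rho_E(\hat t)$ with $\rho_E(t)$. Moreover $\rho_E$ inverts
$\tilde A\to A[n-d]$. So $\rho_E(f)$ is isomorphic to
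$\rho_E(\theta)\otimes\big(\rho_E(b)\rho_E(a)^{-1}\big)$, which is invertible.
By Lemma~\ref{lem:nil}(c), $\cone(f)\in\gen{\cE'}$.
\end{proof}

The $\cF$-projective terms just introduced need not be $p$-permutation modules.
Closure under tensor products lets us trade them for members of~$\cX^\natural$.

\begin{Prop}\label{prop:trade}
Assume that $\kk G\in\cX^\natural$, and let $\cF$ be the family generated by
the vertices of a nonempty set of indecomposable members of~$\cX^\natural$. Let
$P$ be an $m$-projective complex with terms $P_i=X_i\oplus Y_i$, where
$X_i\in\cX^\natural$ and $Y_i$ is $\cF$-projective. Then there is a chain map
$P''\to P$ with cone in $\gen{\cF}$, where $P''$ is an $m$-projective complex
with terms in~$\cX^\natural$.
\end{Prop}

\begin{proof}
Let $X$ be one of the given indecomposables, with vertex~$Q$. Some
$X(Q)^{\otimes n}$ with $n\ge1$ has a nonzero vector fixed by $N_G(Q)/Q$,
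because the determinant of $X(Q)$ embeds in a tensor power and has finite
order. As $X(Q)^{\otimes n}$ is projective, this vector is a trace from the
trivial group. By Remark~\ref{rem:facts}(c) it equals $\Br(u)$ for some
$u\in(X^{\otimes n})^G$. In a $Q$-stable basis, $u$ has a nonzero coordinate at
a fixed basis element, so $u\colon\kk\to X^{\otimes n}$ splits over~$Q$.
Summing over the finitely many~$X$, we get an $\cF$-projective
$U\in\cX^\natural$ and a map $\kk\to U$ that is split injective over every
member of~$\cF$.

Let $I=(\kk\to U)$, in degrees $0$ and $-1$, and let $\iota\colon I\to\kk$ be
the projection. For an $\cF$-projective module $Y$ the map $Y\to U\otimes Y$
splits, so $\iota\otimes Y$ is null-homotopic. Call a complex \emph{negligible}
if it is homotopy equivalent to a complex of $\cF$-projective modules. By
induction on the length, for negligible $Z$ the map
$\iota^{\otimes j}\otimes Z$ is null-homotopic when $j\gg0$. Hence any chain map
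$B\to Z$ becomes null-homotopic on $I^{\otimes j}\otimes B$.

We claim that there is a chain map $P'\to P$ with negligible cone, where
$P'_i=X_i\oplus Y'_i$ and each $Y'_i$ is an $\cF$-projective member
of~$\cX^\natural$. We induct on the number of nonzero terms of~$P$. Let $P_n$ be
the top one, so that $P=\cone(P_n[n-1]\to P_{<n})$. Let $B\to P_{<n}$ be given
by induction, with negligible cone~$Z$. For $j\gg0$ the composite
\[
I^{\otimes j}\otimes X_n[n-1]\to P_n[n-1]\to P_{<n}
\]
becomes null-homotopic in $Z$, so it lifts up to homotopy to~$B$. Let $P'$ be
the cone of the lift. Its terms have the required form. The cone of the induced
map $P'\to P$ is negligible, since this holds for $B\to P_{<n}$ and for
$I^{\otimes j}\otimes X_n\to P_n$.

Projective modules are $\cF$-projective, so we may arrange that $X_i=0$ for
$i\le m$. Put $P''_i=P'_i$ for $i>m$ and $P''_i=P_i$ for $i\le m$, joined by
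the differential $P'_{m+1}\to P'_m\to P_m$. Then $P'\to P$ factors
through~$P''$. The map $P'\to P''$ is invertible modulo $\gen{\cF}$, because it
is the identity above degree $m$ and all other terms are $\cF$-projective. So
$P''\to P$ is invertible modulo $\gen{\cF}$ as well.
\end{proof}

Condition (A) enters through the following generation statement, which is in
the spirit of Benson's theorem on the nucleus~\cite{Be95}.

\begin{Prop}\label{prop:gen}
Let $\cY$ be a tensor class satisfying {\rm(A)} at an elementary abelian
subgroup $E\ne1$. Then $\kk(G/E)$ lies in the thick subcategory
$\cT\subseteq\Der(G)$ generated by $\cY$ and the $\kk(G/H)$ with $H<E$.
\end{Prop}

\begin{proof}
Let $A$ be the tensor product of the cones of the classes $\theta_{E'}$, for
all elementary abelian $E'$ not subconjugate to~$E$. Then $\rho_{E'}(A)=0$ for
these~$E'$. By Remark~\ref{rem:facts}(a) and repeated use of
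Lemma~\ref{lem:nil}(c), we get $A\in\gen{E}$. Since $A$ is built from $\kk$ by
cones and shifts, $A\otimes\cT\subseteq\cT$. The $\theta_{E'}$ vanish on~$E$,
so $\kk(G/E)$ is a summand of $A\otimes\kk(G/E)$. It therefore suffices to
show that $A\otimes\kk(G/E)\in\cT$.

Let $C\le C_G(E)$ be the $p$-group in~(A). It contains $E$ and is normal in
$N=N_G(E)$. By Remark~\ref{rem:facts}(d), there is a $Y\in\cY$ such that the
regular module of $C_G(E)/C$ is a summand of $Y(E)$. So the indicator function
of $C$ on $C_G(E)$ is a matrix coefficient of $Y(E)$. In a $C$-stable basis
of~$Y$, the $E$-fixed elements are $C$-fixed, as $C$ acts trivially on $Y(E)$.
Taking linear combinations of these elements and of their coordinate functions,
we find $y\in Y^C$ and $\eta\in(Y^*)^C$ with
\begin{equation}\label{eq:eta}
\eta(y)=1\qquad\text{and}\qquad
\eta(cy)=0\quad\text{for }c\in C_G(E)\smallsetminus C.
\end{equation}

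For each $w\in N\smallsetminus C_G(E)$ choose $\lambda_w\colon E\to\FF_p$ with
${}^w\lambda_w\ne\lambda_w$, and let $z_w\in H^*(C,\kk)$ be the Evens norm of
$\beta(\lambda_w)$. Since $E$ is central in~$C$, it restricts to
$\beta(\lambda_w)^{[C:E]}$ on~$E$. Let $u\in H^*(C,\kk)$ be the class
$\theta_E$ for the group~$C$. Expand
\begin{equation}\label{eq:sep}
(u\otimes u)\prod_{w}\big({}^wz_w\otimes1-1\otimes z_w\big)
=\sum_jx'_j\otimes x_j
\end{equation}
with $x'_j,x_j\in H^*(C,\kk)$ homogeneous of even degree, and put
$v=\sum_jx'_jx_j$, of degree $d$ say. The restriction of $v$ to $E$ is a power
of $\sigma_E$ times $\prod_w\beta({}^w\lambda_w-\lambda_w)^{[C:E]}$. So
$\rho_E(v)$ is invertible.

We compare two morphisms $\kk(G/C)\to\kk(G/C)[d]$. The first is
$\psi=\Ind_C^G(v)$. The second, $\varphi$, is the sum over $j$ of the
composites
\[
\kk(G/C)\to Y[\deg x_j]\to\kk(G/C)[d]
\]
of the morphisms adjoint to $y\circ x_j$ and to $x'_j\circ\eta$. Their images
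under $\rho_E$ are given by matrices with entries in $H^*(E,\kk)$, indexed by
the $E$-fixed cosets $gC$. For such a coset and $x\in H^*(C,\kk)$, write $x(g)$
for the pullback of $x$ along $E\to C$, $e\mapsto g^{-1}eg$. The matrix of
$\psi$ is diagonal with entries $v(g)$. The entry of $\varphi$ at $(gC,hC)$ is
\[
\eta(g^{-1}hy)\sum_jx'_j(g)\,x_j(h).
\]
On the diagonal this is $v(g)$. Off the diagonal it is zero, as follows. If $g$
or $h$ is not in~$N$, then $u(g)u(h)=0$. Otherwise put $w=g^{-1}h\in N$. If
$w\notin C_G(E)$, a factor of~\eqref{eq:sep} vanishes, because
$({}^wz_w)(g)=z_w(h)$. If $w\in C_G(E)\smallsetminus C$, use~\eqref{eq:eta}.
Thus $\rho_E(\psi-\varphi)=0$.

By Lemma~\ref{lem:nil}(a), $A\otimes(\psi-\varphi)$ is nilpotent in
$\Der(G)/\cT$. There $A\otimes\varphi=0$, so $A\otimes\psi$ is nilpotent.
Consider the exact functor
\[
\Psi=A\otimes\Ind_C^G(-)\colon\Der(C)\to\Der(G)/\cT.
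\]
The objects $B$ with $\Psi(v\otimes B)$ nilpotent form a thick subcategory. It
contains~$\kk$, hence also $B=\kk(C/E)$, since $C$ is a $p$-group. For this
$B$, the morphism $\Psi(v\otimes B)$ is also invertible, because $\rho_E(v)$
is. So $\Psi(B)=A\otimes\kk(G/E)$ vanishes in $\Der(G)/\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:nec} shows that (i) implies (ii). Assume (ii). The
elements of $G$ acting trivially on all members of $\cX$ form a $p$-group, by
(A) for $E=1$, and this group has no element of order~$p$, by~(B). So $\cX$
contains a nonzero faithful module, and $\kk G\in\cX^\natural$ by
Remark~\ref{rem:facts}(d). In particular $\kk G\oplus\kk G[1]$ is good.

We claim that $\kk(G/Q)\in\cG^\natural$ whenever $Q$ is a vertex of an
indecomposable $X\in\cX^\natural$. We induct on $|Q|$, the case $Q=1$ having
just been treated. Let $\cF$ be the family generated by the vertices of order
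less than $|Q|$ of indecomposables in~$\cX^\natural$. Then
$\gen{\cF}\subseteq\cG^\natural$. Let $\cE$ be the family generated by $\cF$
and~$Q$, and let $\cY$ be the tensor class of $\{Q\}$-projective members
of~$\cX^\natural$. Each indecomposable in $\cY$ has vertex $Q$ or is
$\cF$-projective.

Let us check the hypothesis of Proposition~\ref{prop:key}. Let $E\le Q$ be
elementary abelian, and let $H<E$ be such that $\kk(E/H)$ is a summand of
$\Res^G_EX'$ with $X'\in\cX$. By (B), it suffices to show that $H\in\cF$. The
module $Y=X\otimes X'$ lies in~$\cY$. Counting fixed points in $Q$-stable bases
and using $X(Q)\ne0$, we get
\[
\dim Y(H)>\dim Y(E)\ge\dim Y(Q).
\]
A decomposition of $Y^{\otimes n}$ into indecomposables has at most
$(\dim Y(Q))^n$ summands with vertex~$Q$, each of dimension at most~$|G|$. If
$H\notin\cF$, the other summands have zero Brauer quotient at~$H$. Then
$(\dim Y(H))^n\le|G|\,(\dim Y(Q))^n$ for all $n\ge1$, which is impossible.

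Now let $Y\in\cY$ be arbitrary and let $m$ be given. Apply
Proposition~\ref{prop:key} with $Y$ as both the fixed module and the
complex~$A$, and then apply Proposition~\ref{prop:trade}. This gives an
$m$-projective complex $P$ with terms in $\cX^\natural$ and a map $P\to Y$ with
cone $B\in\gen{\cF}\subseteq\cG^\natural$. So $Y\oplus Y[1]$ is the cone of a
morphism from the good object $B[-1]\oplus B$ to the $m$-projective
$\cX$-complex $P\oplus P[1]$. As $m$ was arbitrary, Remark~\ref{rem:cone} shows
that $Y\oplus Y[1]$ is good. Thus $\cY\subseteq\cG^\natural$.

The class $\cY$ satisfies (A) at every elementary abelian $E\le Q$. Indeed
$X(E)\ne0$, and an element acting trivially on $X(E)$ and on $X(E)\otimes X'(E)$
acts trivially on $X'(E)$, for any $X'\in\cX$. By Proposition~\ref{prop:gen}
and induction on~$|E|$, we have $\kk(G/E)\in\cG^\natural$ for all these~$E$.
Remark~\ref{rem:facts}(a) now gives $\kk(G/Q)\in\cG^\natural$, as claimed.

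By (A), each elementary abelian $p$-subgroup of $G$ lies in a vertex of an
indecomposable in~$\cX^\natural$. Hence $\cG^\natural=\Der(G)$, by the claim
and Remark~\ref{rem:facts}(a). Proposition~\ref{prop:dense} provides
$\cX$-resolutions of bounded length for all modules with class
in~$\Gamma(\cX)$. Conversely, \eqref{eq:resol} forces $[M]\in\Gamma(\cX)$.
Finally, since $\kk G\in\cX^\natural$, any module $M$ is a quotient of some
$X\in\cX$, with kernel $M'$ say. Then $[M\oplus M']=[X]\in\Gamma(\cX)$, so
$M\oplus M'$ has an $\cX$-resolution. This proves~(i).
\end{proof}

\end{document}
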